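\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal A}

\begin{document}

\title{ROUGHENING TEMPERATURE OF AN fcc(110) SURFACE WITH MANY-ATOM INTERACTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The roughening temperature $T_R$ of an fcc(110) surface is calculated analytically for a solid-on-solid lattice gas with an arbitrary coordination-dependent energy and pair interactions up to third neighbours. This model is not integrable. We obtain the displacement of its Kosterlitz--Thouless transition from that of the six-vertex model exactly to first order in the non-integrable couplings, at any anisotropy. The displacement caused by any short-range interaction is reduced to matrix elements of the Heisenberg chain, which are evaluated by the Bethe ansatz. For the parameters of Cu(110), at fixed step and kink energies, a curvature $\kappa$ of the energy function lowers $T_R$ by $0.31\kappa$, and a third-neighbour bond $J_3$ raises it by $0.56J_3$. Fitting the six-vertex model to facet energies overestimates both effects by a factor between four and five. The same formula gives the exact initial slope, $\pi^2/4-1$, of the critical line of the XXZ chain with a second-neighbour Ising coupling.
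\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The (110) face of copper is the standard example of a low-index metal surface that roughens well below melting. Its disorder has been followed by X-ray\cite{Mo87} and helium\cite{Ze89} diffraction, and the helium data quoted in Ref.~\onlinecite{Me94} place the transition at 1070 K. With pair interactions up to second neighbours, and without overhangs, the surface is an anisotropic six-vertex model whose transition temperature is known exactly.\cite{Be77,Ba82} Metallic bonding is not pairwise, however. In the effective medium theory (EMT)\cite{Ja87} the energy of an atom is a nonlinear function of its coordination, and the exact solution is lost.

Two recipes have been used to put the many-atom forces into the vertex energies. Trayanov, Levi and Tosatti\cite{Tr89} fitted them to the energies of the (110), (100) and (111) faces. Merikoski {\it et al.}\cite{Me94} used local derivatives of the EMT energy, scaled to the energy of an adatom--vacancy pair, and obtained 1090 K. The recipes disagree, and the latter authors concluded that the many-atom model has to be simulated. Their Monte Carlo estimate is 1060 K, which includes an estimated correction of 60 K for finite distances and becomes about 1000 K after allowing for relaxation.

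Later work on non-integrable surface models has located the transition numerically, by transfer matrices,\cite{BK96} spin-chain mappings and simulation,\cite{Sa96} matching to the six-vertex model,\cite{HP97} or level spectroscopy.\cite{NO94,HN00,UO21} On the rigorous side, the Gaussian limit of the anisotropic six-vertex model is now established at and just above $T_R$,\cite{DKLM} and weak non-integrable interactions are controlled near the free-fermion point.\cite{GMT} Neither result says how far a given interaction moves the transition. Exact amplitudes of continuum fields are known for the XXZ Hamiltonian\cite{Lu98} and for certain products of neighbouring spins,\cite{LT03} but we know of no exact slope of the Kosterlitz--Thouless (KT) line for a general non-integrable perturbation.

In this paper we calculate that slope for every short-range perturbation of the six-vertex model that respects its translation and mirror symmetries. We combine the level-crossing criterion of Nomura and Okamoto\cite{NO94} with the algebraic Bethe ansatz of Kitanine, Maillet and Terras\cite{KMT} and the scalar product of Foda and Wheeler.\cite{FW,KK} The new results are the general formula (\ref{master}) and the closed expression (\ref{TR}) for the roughening temperature of the many-atom surface. The derivation rests on the standard assumptions of KT scaling and Bethe-ansatz asymptotics, stated in Sec.~\ref{sec:assume}. It is not a mathematical proof of those assumptions.

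Section~\ref{sec:model} defines the model and reduces the shift of $T_R$ to a ratio of matrix elements. These are calculated in Sec.~\ref{sec:bethe}. Section~\ref{sec:cu} gives the roughening temperature and applies it to Cu(110), and Sec.~\ref{sec:concl} contains the conclusions. The integrals are evaluated in the Appendix.

\section{Model and methods}
\label{sec:model}

\subsection{Many-atom solid-on-solid model}

Take $x$ along $[001]$ and $y$ along the close-packed rows, in units of the surface cell. The atomic columns stand at points whose coordinates are both integer or both half-integer. Heights $h$ are measured in layers and differ by $\pm1$ between adjacent columns. We label the eight columns around a column $v$ by compass directions, with N along $+y$, so that NE, NW, SE and SW are the adjacent ones. Let $u_{\rm NE}=h_{\rm NE}-h_v$, and similarly for the other three. Let $d_{\rm N}=1$ if $h_{\rm N}=h_v-2$ and $d_{\rm N}=0$ otherwise, and define $d_{\rm S}$ in the same way.

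Only the top atom of a column has fewer than twelve nearest neighbours. Five of its neighbours are always present, and counting the others gives
\begin{equation}
C=9+\tfrac12(u_{\rm NE}+u_{\rm NW}+u_{\rm SE}+u_{\rm SW})-d_{\rm N}-d_{\rm S},
\qquad 5\le C\le 11 .
\end{equation}
Each atom has the energy $E(C)+J_2(6-C_2)+J_3(24-C_3)$, where $C_2$ and $C_3$ count its second and third neighbours. The function $E$ is arbitrary, and the many-atom forces are measured by its second differences
\begin{equation}
\kappa_k=E(k+1)-2E(k)+E(k-1),\qquad k=6,\dots,10 .
\end{equation}

A vertex is a point surrounded by four columns, and there is one vertex per column. Put $n_a=1$ if its two columns along $y$ differ in height (a kink), and $n_b=1$ if its two columns along $x$ differ (a piece of step). Two columns whose atoms are bonded at a vertical offset $\delta$ share $|h+\delta-h'|/2$ broken bonds of that kind. Summing over the offsets gives, up to a constant, the energy per column
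\begin{equation}
H=E(C)+J_2n_b+J_3\left[1-\tfrac12(u_{\rm SW}u_{\rm NE}+u_{\rm SE}u_{\rm NW})+2k_{\rm W}+2k_{\rm E}\right].
\label{H}
\end{equation}
Here $k_{\rm W}=1$ if $|h_{\rm N}-h_{\rm SW}|=3$ and is zero otherwise, and $k_{\rm E}$ is its mirror image.

We write $H=H_0+V$, where $H_0=\epsilon_kn_a+\epsilon_sn_b$ is a six-vertex model with
\begin{equation}
\epsilon_k=E(6)-E(7)-\tfrac12(\kappa_8+\kappa_{10}),\qquad
\epsilon_s=J_2+2J_3-\tfrac12(\kappa_8+2\kappa_9+\kappa_{10}).
\label{eps}
\end{equation}
These are the mean energy of an isolated kink and the energy per atom of a straight step. Both are assumed positive. The remainder $V$ is linear in the $\kappa_k$ and $J_3$. With $k_B=1$, the model $H_0$ roughens at the temperature $T_0$ given by\cite{Ba82}
\begin{equation}
a+b=1,\qquad a=e^{-\epsilon_k/T_0},\qquad b=e^{-\epsilon_s/T_0}.
\label{T0}
\end{equation}

\subsection{Level crossing}

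Wrap the surface on a cylinder with $L$ columns around the $x$ direction, and regard the height differences around it as spins $\frac12$. After every second spin is rotated by $\pi$ about the $z$ axis, a vertex of $H_0$ at $T_0$ acts on two neighbouring spins as $1-aP$, where $P$ exchanges them. The transfer matrix is therefore SU(2) invariant, and its first excited level is a triplet. The members $m=\pm1$ are surfaces with two forced steps. The member $m=0$ becomes degenerate with the ground state in the flat phase.

A perturbation destroys the lattice symmetry, but SU(2) reappears at long distances along the whole KT line. The transition is thus located by the crossing of the $m=0$ and $m=\pm1$ levels.\cite{NO94,UO21} For a local observable $O$ define
\begin{equation}
\A[O]\propto\langle O\rangle_{1}+\langle O\rangle_{-1}-2\langle O\rangle_{0},
\end{equation}
with averages in the unperturbed triplet. To first order, the logarithm of each eigenvalue changes in proportion to the average of $\delta(H/T)$. Mirror symmetry keeps $m=\pm1$ degenerate. The crossing therefore persists if $\A[V]/T_0-\A[H_0]\,\delta T/T_0^2=0$, that is, at
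\begin{equation}
T_R=T_0\left(1+\frac{\A[V]}{\A[H_0]}\right).
\label{shift}
\end{equation}

By the Wigner--Eckart theorem $\A$ sees only the spin-2 part of $O$, and is proportional to the matrix element of that part between $m=1$ and $m=-1$. In particular $\A$ vanishes on constants and on observables that are odd under $h\to-h$. We normalize it by $\A[ss']=1$, where $s$ and $s'$ are successive height differences on a straight path through adjacent columns. Thus $\A[u_{\rm SW}u_{\rm NE}]=-1$.

\subsection{Assumptions}
\label{sec:assume}

Equation (\ref{shift}) is the exact first-order displacement of the crossing at every $L$. We make two assumptions in passing to $L\to\infty$.

The first is KT scaling: the crossing tends to the transition, and this limit commutes with the first-order expansion. In the renormalization group, $V$ and a change of temperature split the triplet through the same marginal coupling, so the logarithms cancel in the ratio (\ref{shift}). The second is the usual asymptotic behaviour of the counting function in the bulk of the Bethe roots,\cite{KMT,KK} described below.

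The lattice is rigid and overhangs are excluded. Their density near $T_R$ was below $0.001$ in the simulations of Ref.~\onlinecite{Me94}.

\section{Bethe-ansatz results}
\label{sec:bethe}

\subsection{General formula}

The lines of the vertex lattice carry spectral parameters, $+a/2$ for one family and $-a/2$ for the other. Suppose that $O$ depends on the heights in a region crossed by $n$ lines, and cut this region out. Its boundary has $2n$ legs, with height differences $\sigma_1,\dots,\sigma_{2n}=\pm1$ in cyclic order. Then
\begin{equation}
\A[O]=\sum O\times(\text{vertex weights inside})\times Z(\sigma),
\label{cavity}
\end{equation}
where the sum runs over the configurations of the region. The exterior weight $Z$ is the zero-weight component of a spin-2 tensor. Let $\Psi_I$ be the highest-weight component, $I=\{i_1<\dots<i_{n-2}\}$ being the set of legs with spin down. Lowering twice and undoing the sublattice rotation gives
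\begin{equation}
Z(\sigma)\propto\sigma_1\sigma_3\cdots\sigma_{2n-1}\sum_{I\subset\{i:\,\sigma_i=-1\}}\Psi_I .
\label{lower}
\end{equation}

Consider first $n$ consecutive sites of the chain, with parameters $\lambda_1,\dots,\lambda_n$. Legs $i$ and $2n+1-i$ then belong to the same line. Equal parameters are reached by a limit. The state $|\psi\rangle$ with $m=1$ has $L/2-1$ Bethe roots $\mu_j$ on the line ${\rm Re}\,x=-\frac12$. They satisfy $\rho(\mu_j)=-1$, where
\begin{equation}
\rho(x)=\frac{Q(x+1)}{Q(x-1)}\prod_{l=1}^L\frac{x-\lambda_l}{x-\lambda_l+1},
\qquad Q(x)=\prod_j(x-\mu_j).
\end{equation}
We need the matrix elements of local operators between $\langle\psi|$ and $(S^-)^2|\psi\rangle$, and we use two known results.

(i) A local operator is a product of entries of the monodromy matrix at the points $\lambda_k$ (Ref.~\onlinecite{KMT}, Secs.~3.1 and 3.2). Acting on $\langle\psi|$, this product adds all the $\lambda_k$ to the set of rapidities and removes one rapidity $t_r$ for each leg $i_r\in I$. The removed rapidity is a root or, if $i_r\le n$, possibly one of the $\lambda_k$.

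(ii) The scalar product of $(S^-)^2|\psi\rangle$ with a dual Bethe vector of arbitrary rapidities $x_1,\dots,x_{L/2+1}$ is\cite{FW,KK}
\begin{equation}
{\rm const}\times\frac{\prod_kQ(x_k-1)}{\prod_{j<k}(x_j-x_k)}\,
\det\big[\phi_j(x_k)-\rho(x_k)\,\phi_j(x_k+1)\big].
\label{FW}
\end{equation}
Here $\phi_j(x)=1/[(x-\mu_j)(x-\mu_j-1)]$ for the rows belonging to the roots, and $\phi=1$ and $\phi=x$ for the two remaining rows.

In step (i) each removed rapidity brings a factor $Q(t_r-1)$, after use of the Bethe equations. This restores the factor missing from the numerator of (\ref{FW}). The denominators produced in step (i) combine with the Vandermonde product in (\ref{FW}), and the factors $Q(\lambda_k-1)/Q(\lambda_k)$ cancel the transfer-matrix eigenvalues that normalize the local operator. These cancellations are the same as in Ref.~\onlinecite{KMT}. They leave a factor $(t_r-t_{r'}-1)^{-1}$ for each pair $r<r'$, and for each leg the polynomial
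\begin{equation}
p_i(t)=\prod_{k\ne\text{line of }i}(t-\lambda_k+e_{ik}).
\label{poly}
\end{equation}
The shift $e_{ik}$ is $-1$, $0$ or $1$ according as none, one or both of the legs of line $k$ precede leg $i$.

By row operations we can replace the rows of (\ref{FW}) by functions $G_{\mu}(x)$, equal to one at the root $\mu$ and zero at all other roots, and two functions $F_1,F_2$ that vanish at all roots. The determinant then reduces to order $n$, and
\begin{equation}
\Psi_I\propto\sum_{t_1,\dots,t_{n-2}}
\frac{\prod_rp_{i_r}(t_r)}{\prod_{r<r'}(t_r-t_{r'}-1)}\;
\frac{\det\big[G_{t_1}(\lambda_k);\dots;G_{t_{n-2}}(\lambda_k);F_1(\lambda_k);F_2(\lambda_k)\big]}
{\prod_{j<k}(\lambda_j-\lambda_k)} .
\label{finite}
\end{equation}
If $t_r=\lambda_j$, the corresponding row is $-\delta_{jk}$. Up to this point $L$ is finite.

For large $L$ the roots fill the range $|{\rm Im}\,x|\lesssim\pi^{-1}\ln L$. Within this range $\rho$ is exponentially small in the unit strip to the right of the roots, and exponentially large in the unit strip to their left. Each row has the form $\phi(x)-\rho(x)\phi(x+1)$. After division by $1+\rho$ it tends to $\phi(x)$ on the right and to $-\phi(x+1)$ on the left. The quotient is therefore antiperiodic under $x\to x+1$, and it has no pole at a root where the row vanishes.

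For $G_\mu$ there is a single pole in each period, which gives
\begin{equation}
G_\mu(\lambda)\to\frac{\pi}{\rho'(\mu)\sin\pi(\lambda-\mu)} .
\end{equation}
This is the residue at $t=\mu$ of $\pi/\{[1+\rho(t)]\sin\pi(\lambda-t)\}$. The residues of the same function at the $\lambda_j$ supply the rows $-\delta_{jk}$. Each sum in (\ref{finite}) thus becomes a contour integral, of which only the right-hand side survives. It can be placed on ${\rm Re}\,t=\frac12$ if $i_r\le n$, and on ${\rm Re}\,t=-\frac12$ otherwise.

For $F_1$ and $F_2$ there are no poles, so these functions are Fourier series in $e^{i\pi qx}$ with $q$ odd. The $q$th coefficient is smaller by $L^{-|q|}$ than the values at the ends of the range. At fixed $\lambda$ both functions therefore tend to combinations of $e^{\pm i\pi\lambda}$. The determinant of these two combinations is the amplitude of the marginal splitting. It is common to all observables and cancels in (\ref{shift}).

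The remaining determinant is a Cauchy determinant with two variables at $\pm i\infty$. With
\begin{equation}
w(\lambda)=\frac{\sin\pi\lambda}{\pi\lambda},
\end{equation}
we obtain
\begin{equation}
\Psi_I\propto\prod_{j<k}w(\lambda_j-\lambda_k)
\int\prod_{r=1}^{n-2}\frac{p_{i_r}(t_r)\,dt_r}{\prod_k\sin\pi(t_r-\lambda_k)}
\prod_{r<r'}\frac{\sin\pi(t_r-t_{r'})}{t_r-t_{r'}-1},
\label{master}
\end{equation}
with a constant that depends only on $n$.

Interchanging two neighbouring legs with parameters $\lambda$ and $\lambda'$ acts on (\ref{master}) as $(1+\zeta P)/(1+\zeta)$, where $\zeta=\lambda'-\lambda$. This is the Yang--Baxter relation, and for $\zeta=-a$ the operator is a vertex divided by $b$. Hence (\ref{poly}) and (\ref{master}) also hold for a region that encloses vertices, with the legs in their actual order and one factor $1/b$ for each enclosed vertex. Equations (\ref{shift})--(\ref{lower}) and (\ref{master}) give the first-order shift of $T_R$ for any short-range $V$.

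\subsection{Two and three lines}

For $n=2$ there is no integral, and two successive height differences have $\A[s_1s_2]=w(\lambda_1-\lambda_2)$. At a single vertex, (\ref{lower}) puts the three vertex types in the ratio $a:b:-1$. Hence
\begin{equation}
\A[n_b]=\tfrac12w_a,\qquad \A[n_a]=\tfrac12w_b,\qquad
w_a\equiv w(a),\quad w_b\equiv w(b).
\label{two}
\end{equation}
For a change of the vertex energies alone, (\ref{shift}) then reproduces the exact line (\ref{T0}).

For $n=3$, a path with height differences $s_1,s_2,s_3$ has $Z\propto s_1s_2s_3\sum_k(\Psi_k-\Psi_{7-k})s_k$. Put $\lambda_{jk}=\lambda_j-\lambda_k$. In partial fractions, the weight in (\ref{master}) is a sum over $k$ of $c_k/\sin\pi x$, where $x=t-\lambda_k$, $c_k=w(\lambda_{lm})/(\lambda_{kl}\lambda_{km})$, and $l,m$ are the other two indices. The integrals of $1$, $x$ and $x^2$ against $1/\sin\pi x$ are in the ratio $\pm1:\frac12:0$ on the two contours. It follows that
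\begin{equation}
\Psi_3-\Psi_4\propto\sum_kc_k\,2\lambda_{k1}\lambda_{k2}=2w(\lambda_{12}),\qquad
\Psi_2-\Psi_5\propto\sum_kc_k\,(2\lambda_{k1}\lambda_{k3}-1).
\end{equation}
The first expression recovers the two-line result and fixes the normalization. The second gives
\begin{equation}
\A[s_1s_3]=w(\lambda_{13})-\frac12\left[\frac{w(\lambda_{23})}{\lambda_{12}\lambda_{13}}
+\frac{w(\lambda_{13})}{\lambda_{21}\lambda_{23}}+\frac{w(\lambda_{12})}{\lambda_{31}\lambda_{32}}\right].
\label{three}
\end{equation}

On the path from SW through $v$ and NW to N we have $k_{\rm W}=(1+s_1s_2+s_2s_3+s_1s_3)/4$. This path runs along $y$, so $a$ and $b$ exchange roles, and $\lambda_1=\lambda_3=\lambda_2-b$. Taking this limit in (\ref{three}) gives
\begin{equation}
K\equiv\A[k_{\rm W}]=\A[k_{\rm E}]=\frac14\left[1+2w_b-\frac{1-\cos\pi b}{2b^2}\right].
\label{K}
\end{equation}

When all three parameters coincide, (\ref{three}) equals $1-\pi^2/4=-1.467$. Consider the chain
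$\sum_i(S^x_iS^x_{i+1}+S^y_iS^y_{i+1}+\Delta S^z_iS^z_{i+1}+\Delta'S^z_iS^z_{i+2})$,
which is equivalent to the half-filled $t$--$V$--$V'$ model. Its KT line is therefore
\begin{equation}
\Delta_c=1+\left(\frac{\pi^2}{4}-1\right)\Delta'+O(\Delta'^2).
\label{xxz}
\end{equation}
This can be compared with short Heisenberg rings, whose lowest triplet is easily found by hand. For $L=4$, 6 and 8 the ratio $\A[s_1s_3]/\A[s_1s_2]$ is $-1$, $1-\sqrt5$ and $-1.329$. The distances from $-1.467$ are $7.5/L^2$, $8.3/L^2$ and $8.8/L^2$, consistent with the expected $L^{-2}$ convergence up to logarithms.

\subsection{Four lines}

The coordination $C$ involves the four vertices around $v$. Number the legs counterclockwise, starting with $\sigma_1=h_{\rm SW}-h_{\rm W}$. A highest-weight tensor obeys $\sum_{j\ne i}\Psi_{ij}=0$, so (\ref{lower}) becomes
\begin{equation}
Z(\sigma)=\sigma_1\sigma_3\sigma_5\sigma_7\sum_{i<j}A_{ij}\sigma_i\sigma_j,
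\qquad \sum_{j\ne i}A_{ij}=0,
\label{Z4}
\end{equation}
with $A_{ij}=A_{ji}\propto\Psi_{ij}$. The two mirror symmetries, $i\to5-i$ and $i\to9-i$ modulo 8, leave ten distinct entries.

Legs 1, 2, 5, 6 have $\lambda=a/2$, and the others have $\lambda=-a/2$. Put $t=z\pm\frac12$ on the two contours. Legs $i$ and $i+4$ then have the same polynomial, namely
\begin{equation}
p_1=(z-1+\tfrac b2)(z-\tfrac b2)^2,\quad p_2=(z+\tfrac b2)(z-\tfrac b2)^2,\quad
p_3(z)=-p_2(-z),\quad p_4(z)=-p_1(-z).
\end{equation}
For $1\le i,j\le4$, Eq.~(\ref{master}) gives
\begin{equation}
A_{i,j+4}=-\frac{\langle p_i,p_j\rangle}{32\,a^4b^4},\qquad
\langle p,q\rangle=\frac{\pi^5\omega^4}{2}\iint d\tau\,d\tau'\,
\frac{p(i\tau)\,q(i\tau')}{D(\tau)D(\tau')}\,\frac{\sinh\pi(\tau-\tau')}{\tau-\tau'},
\label{Aij}
\end{equation}
where $\omega=\sin(\pi a)/\pi$ and $D(\tau)=\frac14(\cosh2\pi\tau+\cos\pi a)^2$. The form $\langle p,q\rangle$ is evaluated in closed form in the Appendix.

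A rotation of the lattice by $90^\circ$ gives $A_{i+2,j+2}(a)=A_{ij}(b)$. This determines $A_{13}$, $A_{14}$ and $A_{23}$, and the sum rule then determines $A_{12}$. The constant 32 is fixed by computing $\A[u_{\rm SE}u_{\rm NE}]=-w_b$ from (\ref{cavity}) and (\ref{Z4}), which requires
\begin{equation}
2ab(A_{17}-aA_{16}-bA_{12}+abA_{13})-a^2(1+a^2)A_{27}+2a^3A_{26}-a^2b^2A_{18}=-\frac{w_b}{16}.
\label{check}
\end{equation}

The entries are listed in Table~\ref{tab} for two values of $a$. They are overdetermined, which provides several checks. Equation (\ref{check}) holds with the same constant at both values. The rotation must exchange $A_{15}$ with $A_{26}$ and leave $A_{16}$ fixed, and the sum rules for legs 1 and 2 must give the same $A_{12}$. The four-line value of $K$ must equal (\ref{K}). All these conditions are met to the accuracy shown.

We need three amplitudes from this tensor. Let $\chi=1$ if all four $u$ equal $-1$, so that $v$ is a local maximum, and define
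\begin{equation}
M_0=\A[\chi],\qquad M_1=\A[\chi\,d_{\rm N}],\qquad M_2=\A[d_{\rm N}d_{\rm S}].
\end{equation}
At a local maximum, put $\eta_{\rm S}=1$ if $h_{\rm S}=h_v$ and $\eta_{\rm S}=-1$ if $h_{\rm S}=h_v-2$, and likewise for E, N and W. Then $\sigma_2=-\sigma_3=\eta_{\rm S}$, and so on around the boundary. Equation (\ref{Z4}) becomes
\begin{equation}
Z=\eta_{\rm S}\eta_{\rm E}\eta_{\rm N}\eta_{\rm W}\left[-Y_0+Y_1\eta_{\rm S}\eta_{\rm N}+Y_2\eta_{\rm E}\eta_{\rm W}
+Y_3(\eta_{\rm S}+\eta_{\rm N})(\eta_{\rm E}+\eta_{\rm W})\right],
\end{equation}
where
\begin{equation}
\begin{aligned}
Y_0&=2(A_{18}+A_{23}), & Y_1&=2(A_{26}-A_{27}),\\
Y_2&=2(A_{15}-A_{14}), & Y_3&=A_{13}+A_{17}-A_{12}-A_{16}.
\end{aligned}
\end{equation}
A value $\eta=-1$ has weight $a$ at S or N, and weight $b$ at E or W. Summing over the $\eta$ gives
\begin{align}
M_0&=-a^2b^2Y_0+a^2(1+a)^2Y_1+b^2(1+b)^2Y_2+4ab(1+a)(1+b)Y_3,\nonumber\\
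M_1&=a\left[a^2bY_0+a^2(1+a)Y_1-b(1+b)^2Y_2-4a^2(1+b)Y_3\right],\label{M}\\
M_2&=a^2\left[a^2(Y_1-Y_0)+(1+b)^2Y_2-4a(1+b)Y_3\right].\nonumber
\end{align}

\begin{table}
\caption{The entries of the tensor (\ref{Z4}) and the amplitudes derived from it, evaluated from the closed forms in the Appendix. The value $a=0.256$ corresponds to Cu(110), and $a=1/2$ to an isotropic surface.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lrrlrr}
 & $a=0.256$ & $a=1/2$ & & $a=0.256$ & $a=1/2$\\ \hline
$A_{12}$ & $0.00437$ & $0.00436$ & $M_0$ & $-0.2999$ & $-0.3165$\\
$A_{13}$ & $-0.01665$ & $-0.01997$ & $M_1$ & $0.0583$ & $0.1070$\\
$A_{14}$ & $0.01961$ & $0.02889$ & $M_2$ & $-0.0101$ & $-0.0245$\\
$A_{15}$ & $-0.02584$ & $-0.03453$ & $K$ & $0.0216$ & $0.0683$\\
$A_{16}$ & $0.03201$ & $0.03188$ & $r_6$ & $-0.0101$ & $-0.0245$\\
$A_{17}$ & $-0.02331$ & $-0.01997$ & $r_7$ & $-0.0374$ & $-0.1042$\\
$A_{18}$ & $0.00981$ & $0.00934$ & $r_8$ & $-0.0048$ & $-0.0306$\\
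$A_{23}$ & $0.00830$ & $0.00934$ & $r_9$ & $-0.0543$ & $-0.1854$\\
$A_{26}$ & $-0.04629$ & $-0.03453$ & $r_{10}$ & $0.0010$ & $0.0018$\\
$A_{27}$ & $0.04156$ & $0.02889$ & $r_J$ & $0.1909$ & $0.6366$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Results for the roughening temperature}
\label{sec:cu}

With $x_+=\max(x,0)$, every energy function can be written as
\begin{equation}
E(C)={\rm const}-[E(6)-E(7)]\,C+\kappa_6(6-C)_++\sum_{k=7}^{10}\kappa_k(C-k)_+ .
\end{equation}
We evaluate $\A$ on each term. From (\ref{two}), $\A[d_{\rm N}]=w_b/4$ and $\A[C]=-w_b/2$. Next, $(6-C)_+=d_{\rm N}d_{\rm S}$ and $(7-C)_+=\chi(d_{\rm N}+d_{\rm S})$, while $(C-10)_+$ is the indicator of a local minimum. These have the amplitudes $M_2$, $2M_1$ and $M_0$.

The function $(C-9)_+$ equals 2 at a local minimum and 1 when exactly three of the $u$ are positive. The even part of the latter indicator is $(1-\Pi)/4$, where $\Pi$ is the product of the four $u$. Expanding $\chi=\prod(1-u)/16$ gives $\A[\Pi]=16M_0+2(1+w_a+w_b)$, and so
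\begin{equation}
\A[(C-9)_+]=-2M_0-\tfrac12(1+w_a+w_b).
\end{equation}

Finally, $(8-C)_+$ is the sum of $\chi(1+d_{\rm N}+d_{\rm S})$, of $d_{\rm N}(1-u_{\rm SW}u_{\rm SE})/2$, and of the mirror image of the last term. We have the identity
\begin{equation}
\tfrac12d_{\rm N}(1-u_{\rm SW}u_{\rm SE})=2d_{\rm N}(1-\chi)-d_{\rm N}(k_{\rm W}+k_{\rm E}),
\end{equation}
whose right-hand side has the amplitude $w_b/2-2M_1-K$. Hence
\begin{equation}
\A[(C-8)_+]=M_0-2M_1+\tfrac12w_b-2K .
\end{equation}
The bracket multiplying $J_3$ in (\ref{H}) has the amplitude $1+4K$.

Subtracting $\A[H_0]=(\epsilon_kw_b+\epsilon_sw_a)/2$ and using (\ref{shift}), we arrive at our main result,
\begin{equation}
T_R=T_0\left[1+\frac{2\left(\sum_{k=6}^{10}r_k\kappa_k+r_JJ_3\right)}{\epsilon_kw_b+\epsilon_sw_a}\right],
\label{TR}
\end{equation}
with corrections of second order in $\kappa_k/T_0$ and $J_3/T_0$. The coefficients are
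\begin{equation}
\begin{aligned}
r_6&=M_2, & r_7&=2M_1-\tfrac12w_b, & r_8&=r_{10}-r_7-2K,\\
r_9&=-2r_{10}-\tfrac12(1-w_a), & r_{10}&=M_0+\tfrac14(w_a+w_b), & r_J&=1-w_a+4K .
\end{aligned}
\end{equation}
They arise from configurations in which two kinks meet, and they vanish like $a^2$ for strong anisotropy. This is the reason for the choice (\ref{eps}).

The second-neighbour number $C_2$ also depends only on the nine columns considered above. Equations (\ref{cavity}) and (\ref{Z4}) therefore reduce the shift for a general nonlinear function $E(C,C_2)$ to a finite sum over the same ten entries $A_{ij}$.

For Cu(110) we expand about the vertex energies of Ref.~\onlinecite{Me94}, 1485 K and 322.5 K, for which $T_0=1090$ K and $a=0.256$. Equations (\ref{T0}) and (\ref{TR}) give
\begin{align}
T_R={}&1090\ {\rm K}+0.450\,(\epsilon_k-1485\ {\rm K})+1.308\,(\epsilon_s-322.5\ {\rm K})\nonumber\\
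&-0.029\kappa_6-0.109\kappa_7-0.014\kappa_8-0.158\kappa_9+0.003\kappa_{10}+0.557J_3 .
\label{Cu}
\end{align}
At fixed kink and step energies, a constant curvature $\kappa$ lowers $T_R$ by $0.31\kappa$. At fixed $E(6)-E(7)$, $J_2$ and $J_3$ it lowers $T_R$ by $3.4\kappa$, mainly through the step energy.

The two earlier recipes can now be tested. In the model (\ref{H}), the (111) face consists of vertices with $n_b=1$ and the (100) face of vertices with $n_a=1$. A fit to these faces gives the vertex energies
\begin{equation}
\epsilon_s\qquad\text{and}\qquad\epsilon_k+6J_3-\kappa_7-\kappa_8-\kappa_9 .
\end{equation}
For constant curvature this predicts a shift of $-1.35\kappa+2.70J_3$, whereas the correct shift is $-0.31\kappa+0.56J_3$. The fit exaggerates the interaction between kinks because they are densely packed on the (100) face.

An adatom--vacancy pair has the energy $4(\epsilon_k+\epsilon_s)+\kappa_6$. It fixes the sum of the vertex energies well, but not the way in which the sum is divided. By (\ref{Cu}), moving an energy $\delta$ from the step to the kink lowers $T_R$ by $0.86\delta$.

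As an illustration take $E\propto-\sqrt C$ and $J_3=0$, with the prefactor and $J_2$ chosen so that $\epsilon_k=1485$ K and $\epsilon_s=322.5$ K. Then $\kappa_6,\dots,\kappa_{10}$ are 136, 108, 88, 74 and 63 K, and (\ref{Cu}) gives $T_R\approx1060$ K. The facet recipe gives 965 K for the same model. This is not a recalculation of the simulation in Ref.~\onlinecite{Me94}, where the energy function is given only as a graph, and the numerical agreement with that simulation should not be read as a test.

\section{Conclusions}
\label{sec:concl}

We have expressed the roughening temperature of an fcc(110) surface with coordination-dependent interactions directly in terms of its energy function. The formula is exact to first order in the many-atom and third-neighbour couplings at any anisotropy, and it needs no finite-size extrapolation. The six-vertex model should be parametrized by the energies of an isolated kink and a straight step. What remains is the correction in Eq.~(\ref{TR}), which amounts to a few per cent in the example chosen for Cu(110).

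The calculation does not give the second-order terms, and it leaves out relaxation and lattice vibrations. The general formula (\ref{master}) is not tied to this surface. It gives the initial slope of the KT line for any short-range perturbation of the six-vertex model or the Heisenberg chain with the same lattice symmetries, Eq.~(\ref{xxz}) being the simplest example.

\appendix
\section*{Appendix: Evaluation of the integrals}

The double integral (\ref{Aij}) factorizes in a way similar to the ground-state integrals of Boos and Korepin.\cite{BK01} Put $\gamma=\cos\pi a$ and $\theta=\tan(\pi a/2)$, and define $f=n_f/\cosh\frac k2$ and $g=n_g/\cosh\frac k2$, where
\begin{equation}
n_f=k\sinh\tfrac{ka}2+\pi\theta\cosh\tfrac{ka}2,\qquad
n_g=k\cosh\tfrac{ka}2-\frac\pi\theta\sinh\tfrac{ka}2 .
\end{equation}
Up to constants, $f$ and $g$ are the Fourier transforms of $\cosh(\pi\tau)/D$ and $\sinh(\pi\tau)/D$. This follows from partial fractions and $\int e^{ik\tau}d\tau/\cosh\pi\tau=1/\cosh\frac k2$. Writing $1/(\tau-\tau')$ as the transform of a sign function, we find
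\begin{equation}
\langle z^j,z^l\rangle=(-1)^j\,\omega\int_0^\infty\left(f^{(j)}g^{(l)}+g^{(j)}f^{(l)}\right)dk
\end{equation}
for $j+l$ even. The form vanishes for $j+l$ odd.

Let $m_{2j}=\langle z^j,z^j\rangle$, and set
\begin{equation}
\nu=\tfrac14(1-a^2),\qquad F=1-\gamma-\tfrac12\pi^2a\omega,\qquad G=\omega-\tfrac12a(1+\gamma).
\end{equation}
Integration by parts gives
\begin{equation}
\langle1,z^2\rangle=m_2-F,\qquad\langle z,z^3\rangle=m_4+aG-\nu F .
\end{equation}

The only transcendental function needed is
\begin{equation}
\psi(a)=\frac1{2a}\int_0^\infty\frac{\sinh ka}{\cosh^2(k/2)}\,dk
=\sum_{n\ge1}(-1)^{n-1}\left(\frac1{n-a}+\frac1{n+a}\right),
\end{equation}
which satisfies $\psi(a)+\psi(b)=1/ab$. It enters through
\begin{equation}
j_0=2\ln2+\omega\psi'-\gamma\psi,\qquad j_1=\omega(\psi''-\pi^2\psi)-2\gamma\psi' .
\end{equation}
The product of the numerators is
\begin{equation}
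N=n_fn_g=\tfrac12(k^2-\pi^2)\sinh ka+\frac k\omega(1-\gamma\cosh ka).
\end{equation}
This gives $m_0$ at once. For $m_2$ we integrate the derivatives of $1/\cosh\frac k2$ by parts,
\begin{equation}
\int_0^\infty f'g'\,dk=-\tfrac13N'(0)+\int_0^\infty\frac{n_f'n_g'-N''/3+N/12}{\cosh^2(k/2)}\,dk .
\end{equation}
The results are
\begin{equation}
m_0=4j_0+2aj_1,\qquad 3m_2=2F+2a^2j_0-\nu m_0 .
\end{equation}

The higher moments follow by recursion. If $R$ is an odd polynomial divisible by $(z^2-a^2/4)^2$, then $R(\partial_k)$ annihilates both $n_f$ and $n_g$. Consequently
\begin{equation}
\int_0^\infty f\left[R(\partial_k+\tfrac12)-R(\partial_k-\tfrac12)\right]g\,dk
=-2\int_0^\infty n_f\,R(\partial_k)\big(e^{-k/2}g\big)\,dk ,
\end{equation}
and the right-hand side reduces to boundary terms at $k=0$. The choices $R=z(z^2-a^2/4)^2$ and $R=z^3(z^2-a^2/4)^2$ give
\begin{align}
5m_4={}&a^2(1-\gamma)+6\nu F-4aG-(1+6\nu)m_2-\nu^2m_0,\\
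7m_6={}&\tfrac14(3a^4-2a^2)(1-\gamma)+3a^3\omega+\nu\left(\tfrac{11}2+10\nu\right)F-(5+6\nu)aG\nonumber\\
&-\left(\tfrac{25}4+10\nu\right)m_4-\left(\tfrac14+\tfrac72\nu+3\nu^2\right)m_2-\tfrac14\nu^2m_0 .
\end{align}
At $a=0.256$ one finds $j_0=0.581386$ and $j_1=-3.662267$. The moments $m_0$, $m_2$, $m_4$ and $m_6$ are $0.450465$, $1.4514\times10^{-3}$, $5.223\times10^{-4}$ and $2.216\times10^{-5}$.

\end{document}
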